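# Quantum phase estimation under correlated dephasing: When does the Heisenberg limit survive?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth of the optimal quantum Fisher information $F_N$ for $N$ uses of a phase gate subject to stationary Gaussian dephasing, over all adaptive strategies. Suppose that the spectral density of the noise behaves like $\kappa|\nu|^s$ at zero. Then $F_N$ has order $N^{1+s}$ for $-1<s\le0$, order $N$ for $0\le s<1$, and order $N^2$ for $s>1$. The Ohmic case $s=1$ has two sharp transitions. The order is $N^2$ for $\kappa<\pi$ and $N$ for $\kappa>3\pi/2$, and in between $F_N=N^{4-2\kappa/\pi+o(1)}$. For qubits under Ohmic noise, parallel strategies never reach order $N^2$. Hence the asymptotic equivalence of parallel and adaptive strategies fails for correlated dephasing. The converse bounds rest on a residue identity that splits an integer sequence into pairs of jumps.

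*Keywords:* quantum metrology, Heisenberg limit, non-Markovian noise, spectral density, Coulomb gas.

*AMS classification numbers:* Primary 81P50, Secondary 60G15, 62M15.

## 1 Introduction

### 1.1 Model and problem statement

Let $G$ be an observable of a finite-dimensional probe, with eigenvalues $0,1,\dots,d$. The integer $d\ge1$ is fixed, and a qubit has $d=1$. A device is used $N$ times, and its $j$-th use applies

$$
e^{i\varphi_jG},\qquad \varphi_j=\theta+\xi_j,\qquad j=1,\dots,N. \tag{1.1}
$$

The phase $\theta$ is to be estimated. The unobserved noise $(\xi_j)_{j\in\mathbb Z}$ is a centered stationary Gaussian process with known spectral density $f$:

$$
\operatorname{Cov}(\xi_j,\xi_l)=\int_{-\pi}^{\pi}e^{i(j-l)\nu}f(\nu)\,\frac{d\nu}{2\pi}.
$$

We write $\Sigma_N$ for the covariance matrix of $\xi_1,\dots,\xi_N$.

An *adaptive strategy* prepares the probe together with a noiseless ancilla of arbitrary finite dimension, and applies arbitrary quantum channels to both between the uses. This includes measurements, feedback and error correction. A *parallel strategy* is the special case in which the uses act on $N$ different probes, prepared in an arbitrary joint state with the ancilla.

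Let $\rho(\varphi)$ be the final state for given phases, and let $\rho_\theta=\mathbb E\,\rho(\theta\mathbf 1+\xi)$. Its quantum Fisher information is

$$
F(\rho_\theta)=\sup_{X=X^*}\frac{(\operatorname{tr}X\partial_\theta\rho_\theta)^2}{\operatorname{tr}X^2\rho_\theta}. \tag{1.2}
$$

We denote its supremum over adaptive strategies by $F_N$, and over parallel strategies by $F_N^{\parallel}$. Neither depends on $\theta$, because a known phase can be compensated. Order $N^2$ is called the *Heisenberg limit*, and order $N$ the *standard quantum limit*.

For uncorrelated noise, an algebraic criterion decides between these two orders, and parallel strategies are asymptotically optimal [20, 25]. For correlated noise, finding the conditions for the Heisenberg limit is an open problem, see [19, 22, 24]. We treat it for the model (1.1) with power-law spectra. Two questions arise. How does the order of $F_N$ depend on $f$? Can adaptivity change that order?

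### 1.2 Results

Let $f(\nu)/|\nu|^s\to\kappa$ as $\nu\to0$. We prove the following.

| Noise | Parameters | Order of $F_N$ |
|---|---|---|
| long or short memory | $-1<s\le0$ | $N^{1+s}$ |
| sub-Ohmic | $0<s<1$ | $N$ |
| Ohmic | $s=1,\ \kappa>3\pi/2$ | $N$ |
| Ohmic | $s=1,\ \pi\le\kappa\le3\pi/2$ | $N^{4-2\kappa/\pi+o(1)}$ |
| Ohmic | $s=1,\ \kappa<\pi$ | $N^2$ |
| super-Ohmic | $s>1$ | $N^2$ |

The first and last rows follow from known arguments and are included for completeness. To our knowledge the other four are new. Their upper bounds hold for all strategies, and their lower bounds need only one qubit and no ancilla.

The general converse available so far is the classical simulation bound $F_N\le\mathbf 1^T\Sigma_N^{-1}\mathbf 1$, see [7, 12, 17]. Its right-hand side has order $N^{1+s}$ [1]. It therefore leaves room for a polynomial gain under sub-Ohmic noise, and for the Heisenberg limit under all Ohmic noise. In the other direction, a GHZ state gives only $N^{2-2\kappa/\pi+o(1)}$ under Ohmic noise.

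We also show that $F_N^\parallel=o(N^2)$ for qubits under every Ohmic noise. Thus for $\kappa<\pi$, one driven qubit has a better order than all entangled parallel strategies, although the noise is classical and commutes with the signal.

**Proof strategy.** The state $\rho(\varphi)$ is a trigonometric polynomial, so it only sees the Fourier transform of the noise at bounded integer sequences $k$. We may therefore replace the Gaussian score by any random variable with the same transform at those $k$.

For $0<s<1$, a replacement of high Hermite rank has variance $O(N)$. For $s=1$, we write $\sum_jk_j$ as a sum over pairs of jumps of $k$, using the residues of a rational function. Different sets of jumps give orthogonal random variables. Applying the same identity a second time yields the sharp exponent. The matching strategy rotates a qubit by a small angle after every use, and is analyzed by a Coulomb gas expansion.

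### 1.3 Related work

The theory for uncorrelated noise is based on purification and classical simulation [7, 9, 11]. Kurdziałek, Albarelli and Demkowicz-Dobrzański [19] extended the purification bounds to correlated noise. Their bounds are semidefinite programs for a finite-dimensional memory and are not tight in general. See [6] for an application to bosonic baths.

The closest works concern the Gaussian model itself. Macieszczak [21] gave a bound for correlated Gaussian dephasing and deduced the standard quantum limit for exponentially decaying correlations. Chabuda et al. [3] studied short-range correlations numerically. Ghosh, Kobus, Kurdziałek and Demkowicz-Dobrzański [12] sharpened the classical simulation bound for Gauss–Markov noise by splitting off an uncorrelated component. Kaufmann et al. [17] gave a bound in terms of the zero-frequency component of the noise. When $f(0)=0$, there is no uncorrelated component to split off.

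Special correlations are known to restore the Heisenberg limit [15]. Sufficient conditions based on error correction, the Zeno effect and dressed states are given in [13, 22, 24]. The papers [5, 23] study a different limit, in which the number of simultaneous probes grows and the interrogation time may shrink.

Several of our tools are classical. We use Wick exponentials [14] and the Hermite rank principle of Breuer and Major [2]. For binary sequences, the residues in Section 4.1.2 are a form of Kerov's transition measure [18]. The Coulomb gas expansion of an Ohmic two-level system is reviewed in [26], and its estimation by Cauchy determinants goes back to [8, 10]. The value $\kappa=\pi$ corresponds to the existence threshold of one-dimensional imaginary multiplicative chaos [16].

### 1.4 Organization of the paper

Section 2 states the assumption and the two theorems. Section 3 gives examples. The proofs are in Section 4.

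## 2 Main results

### 2.1 Notation and assumptions

Positive constants $c,C$ may depend on $f$, $d$ and on auxiliary exponents fixed in a proof, but never on $N$. We write $a_N\asymp b_N$ if $c\le a_N/b_N\le C$ for all large $N$.

**Assumption 1.** The spectral density $f$ is even, and it is continuous and strictly positive on $[-\pi,\pi]\setminus\{0\}$. There are $s>-1$ and $\kappa\in(0,\infty)$ such that $f(\nu)/|\nu|^s\to\kappa$ as $\nu\to0$.

### 2.2 Asymptotic precision

**Theorem 2.1.** Let Assumption 1 hold and let $d\ge1$.

1. If $-1<s<1$, then $F_N\asymp N^{\min(1+s,1)}$.
2. If $s>1$, or if $s=1$ and $\kappa<\pi$, then $F_N\asymp N^2$.
3. If $s=1$ and $\pi\le\kappa\le3\pi/2$, then
$$\lim_{N\to\infty}\frac{\log F_N}{\log N}=4-\frac{2\kappa}{\pi}.$$
4. If $s=1$ and $\kappa>3\pi/2$, then $F_N\asymp N$.

The exponent is thus determined in all cases. It depends neither on $d$ nor on $f$ away from zero. Part 3 does not determine factors $N^{o(1)}$. In particular, at the single value $\kappa=\pi$ we do not decide whether $F_N\asymp N^2$.

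The upper bounds in parts 1, 3 and 4 only use that $\rho(\varphi)$ is a state whose entries are trigonometric polynomials of degree at most $d$ in each $\varphi_j$. They therefore also hold for strategies with indefinite causal order.

### 2.3 Parallel strategies

**Theorem 2.2.** Let $d=1$ and let Assumption 1 hold with $s=1$ and any $\kappa>0$. Then, for $N\ge2$,
$$F_N^\parallel\le \frac{CN^2}{\sqrt{\log N}}.$$
Consequently $F_N/F_N^\parallel\to\infty$ if $\kappa<\pi$.

We do not claim that this bound on $F_N^\parallel$ is sharp.

## 3 Examples

### 3.1 Fractionally differenced ARMA noise

Let $B$ be the backshift operator, and let $P,Q$ be real polynomials without zeros in the closed unit disc. Consider $P(B)\xi_j=(1-B)^{s/2}Q(B)\zeta_j$ with independent standard Gaussian $\zeta_j$. Then
$$f(\nu)=|1-e^{i\nu}|^s\,|Q(e^{i\nu})/P(e^{i\nu})|^2,$$
and Theorem 2.1 applies with $\kappa=|Q(1)/P(1)|^2$.

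For $s=1$ and constant $P,Q$, the covariance at lag $h$ is $v/(1-4h^2)$, where $v=4\kappa/\pi$. The Heisenberg limit holds for $v<4$. The exponent is $4-v/2$ for $4\le v\le6$, and the standard quantum limit holds for $v>6$.

### 3.2 Frequency estimation with a finite control rate

Let the probe evolve under $-(\omega+X(t))G$, where $X$ is a centered stationary Gaussian process with covariance $\int e^{i\Omega t}S(\Omega)\,d\Omega/2\pi$. Allow arbitrary controls at the multiples of a fixed time $\tau$. This is model (1.1) with $\theta=\omega\tau$ and
$$f(\nu)=\tau\sum_{m\in\mathbb Z}S\Big(\frac{\nu+2\pi m}{\tau}\Big)\frac{4\sin^2(\nu/2)}{(\nu+2\pi m)^2}.$$

Suppose that $S$ is bounded, continuous and positive away from zero, with $S(\Omega)/|\Omega|\to\kappa$ as $\Omega\to0$. Then $f(\nu)/|\nu|\to\kappa$. The two thresholds are therefore the same for every fixed control rate.

## 4 Proofs

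### 4.1 Auxiliary results

Let $\mathcal K$ be the set of integer sequences $k=(k_j)_{j\in\mathbb Z}$ that vanish outside $\{1,\dots,N\}$ and satisfy $|k_j|\le d$. The *jumps* of a sequence $k$ are $w_j=k_j-k_{j-1}$. We write $\langle b,k\rangle=\sum_jb_jk_j$ and $\hat b(\nu)=\sum_jb_je^{-ij\nu}$.

#### 4.1.1 Replacing the score

Let $f>0$ almost everywhere. A complex random variable $h\in L^2$ *represents* a function $H:\mathcal K\to\mathbb C$ if
$$\mathbb E\big[h\,e^{i\langle k,\xi\rangle}\big]=H(k)\,\mathbb E\big[e^{i\langle k,\xi\rangle}\big]\qquad\text{for all }k\in\mathcal K.$$
Let $\|H\|_f$ be the infimum of $\|h\|_{L^2}$ over all such $h$.

We may replace $h$ by its conditional expectation given $\xi$, and the variables $e^{i\langle k,\xi\rangle}$ are linearly independent. Hence $\|\cdot\|_f$ is a norm on the finite-dimensional space $\mathbb C^{\mathcal K}$. For complex $b,b'\in\ell^2(\mathbb Z)$, put
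$$Q_f(b,b')=\int_{-\pi}^{\pi}\frac{\hat b\,\overline{\hat b'}}{f}\,\frac{d\nu}{2\pi},\qquad Q_f(b)=Q_f(b,b).$$

**Lemma 4.1.**

(a) $F_N\le\|\langle\mathbf 1,\cdot\rangle\|_f^2$.

(b) If $f\ge f_1+f_2$, then $\|H_1H_2\|_f\le\|H_1\|_{f_1}\|H_2\|_{f_2}$.

(c) If $b,b_1,\dots,b_n$ have finite $Q_f$, then
$$\|e^{\langle b,\cdot\rangle}\|_f^2\le e^{Q_f(b)},\qquad \Big\|\sum_j\langle b_j,\cdot\rangle^m\Big\|_f^2\le m!\sum_{j,l}Q_f(b_j,b_l)^m .$$

*Proof.* (a) For every strategy, $\rho(\varphi)=\sum_{k\in\mathcal K}\hat\rho(k)e^{i\langle k,\varphi\rangle}$ with operator coefficients $\hat\rho(k)$. If $h$ represents $\langle\mathbf 1,\cdot\rangle$, then $\partial_\theta\rho_\theta=\mathbb E[ih\,\rho(\theta\mathbf 1+\xi)]$. By Cauchy–Schwarz,
$$(\operatorname{tr}X\partial_\theta\rho_\theta)^2\le\|h\|_{L^2}^2\;\mathbb E\big(\operatorname{tr}X\rho(\theta\mathbf 1+\xi)\big)^2\le\|h\|_{L^2}^2\operatorname{tr}X^2\rho_\theta .$$

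(b) Write $\xi$ as a sum of independent processes with spectral densities $f_1$, $f_2$ and $f-f_1-f_2$. Multiply the two representatives.

(c) The spectral representation gives a variable $X_b$ in the closed complex span of the $\xi_j$ with $\mathbb E X_b\xi_j=b_j$ and $\mathbb E X_b\overline{X_{b'}}=Q_f(b,b')$. The variable $h_b=\exp(-iX_b+\frac12\mathbb EX_b^2)$ represents $e^{\langle b,\cdot\rangle}$, and $\mathbb E h_b\overline{h_{b'}}=e^{Q_f(b,b')}$. For the second bound, differentiate $h_{tb_j}$ $m$ times at $t=0$. ∎

Now suppose that $f\ge f_1+\delta|1-e^{i\nu}|^2$ with $\delta>0$. For $A\subset\{1,\dots,N+1\}$, say that $H$ *lives on* $A$ if $H(k)=0$ whenever $w_j=0$ for some $j\in A$. Define the seminorm
$$\|H\|_A=\max_{a\in\{\pm1,\dots,\pm2d\}^A}\ \min\big\{\|\tilde H\|_{f_1}:\ \tilde H(k)=H(k)\text{ whenever }w|_A=a\big\}.$$

**Lemma 4.2.** Let $H_\iota$ live on $A_\iota$, where $|A_\iota|\le4$ and no set occurs more than $n_0$ times among the $A_\iota$. Then
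$$\Big\|\sum_\iota H_\iota\Big\|_f^2\le C(d,\delta,n_0)\sum_\iota\|H_\iota\|_{A_\iota}^2 .$$

*Proof.* Write $\xi_j=\xi'_j+\eta_j-\eta_{j+1}+\xi''_j$ with independent components. Here $\xi'$ has spectral density $f_1$, and the $\eta_j$ are independent $\mathcal N(0,\delta)$. The $\eta_j$ contribute $\sum_jw_j\eta_j$ to $\langle k,\xi\rangle$.

For $0<|a|\le2d$, linear independence gives a square integrable $p_a(\eta_j)$ with
$$\mathbb E[p_a(\eta_j)e^{iw\eta_j}]=1\{w=a\}\,\mathbb Ee^{iw\eta_j}\qquad(w\in\mathbb Z,\ |w|\le2d).$$
Taking $w=0$ shows that $p_a(\eta_j)$ is centered.

Let $\tilde H_{\iota,a}$ attain the minimum in $\|H_\iota\|_{A_\iota}$, and let $h_{\iota,a}(\xi')$ be its optimal representative. Then $\sum_\iota H_\iota$ is represented by
$$\sum_{\iota,a}h_{\iota,a}(\xi')\prod_{j\in A_\iota}p_{a_j}(\eta_j).$$
Terms with different sets $A_\iota$ are orthogonal, and each set carries at most $n_0(4d)^4$ terms. ∎

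#### 4.1.2 Splitting a sequence into pairs of jumps

For a finitely supported integer sequence $k$, put
$$g_k(z)=\prod_j(z-j)^{w_j}.$$
This is a rational function, and $g_k(\infty)=1$ because $\sum_jw_j=0$. For integers $u\ne v$ and $\psi$ holomorphic on $\{|\operatorname{Im}z|<1\}$, define
$$
B_{uv}[\psi](k)=1\{w_u<0<w_v\}\oint_{|z-u|=\frac14}\oint_{|\zeta-v|=\frac14}\frac{g_k(z)}{g_k(\zeta)}\,\frac{\psi(z)-\psi(\zeta)}{(z-\zeta)^2}\,\frac{d\zeta\,dz}{(2\pi i)^2}.
$$

**Lemma 4.3.** $\displaystyle\sum_jw_j\psi(j)=\sum_{u\ne v}B_{uv}[\psi](k)$.

*Proof.* Write $g=g_k$. Outside the discs around its poles, the partial fraction expansion of $g$ reads
$$g(\zeta)-1=\sum_{u:w_u<0}\oint\frac{g(z)}{\zeta-z}\frac{dz}{2\pi i}.$$
Differentiating this, and the same formula for $1/g$, gives
$$\sum_{u:w_u<0}\oint\frac{g(z)}{(z-\zeta)^2}\frac{dz}{2\pi i}=-g'(\zeta),\qquad \sum_{v:w_v>0}\oint\frac{1}{g(\zeta)(z-\zeta)^2}\frac{d\zeta}{2\pi i}=\frac{g'(z)}{g(z)^2}.$$
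Use the first formula for the terms with $\psi(\zeta)$ and the second for the terms with $\psi(z)$. The result is the sum of the residues of $\psi g'/g$ at all zeros and poles of $g$, which is $\sum_jw_j\psi(j)$. ∎

#### 4.1.3 Logarithmic potentials

A *charge* is a finite sum $m=\sum_lq_l\delta_{p_l}$ with real $q_l$, $\sum_lq_l=0$ and $\operatorname{Im}p_l\ge1$. Put $|m|=\sum_l|q_l|$ and
$$E_m(k)=\sum_jw_j\sum_lq_l\log|p_l-j|,\qquad [m,m']=-\sum_{l,l'}q_lq'_{l'}\log\big|p_l-\overline{p'_{l'}}\big|.$$

**Lemma 4.4.** Let Assumption 1 hold with $s=1$, and let $\beta>\pi/\kappa$. Then every charge $m$ satisfies
$$\|e^{E_m}\|_f^2\le\exp\big(\beta[m,m]+C|m|^2\big).$$

*Proof.* Let $p_l=x_l+iy_l$, and put
$$V(t)=\sum_lq_l\log|p_l-t|,\qquad \hat m(\nu)=\sum_lq_le^{-y_l|\nu|-ix_l\nu}.$$
Then $E_m=\langle b,\cdot\rangle$ with $b_j=-\int_j^{j+1}V'$. The function $V'$ is $O(t^{-2})$ and has Fourier transform $-i\pi\operatorname{sgn}(\nu)\hat m(\nu)$. For $|\nu|\le\pi$, Poisson summation gives
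$$|\hat b(\nu)|\le\pi\sum_{n\in\mathbb Z}|\hat m(\nu+2\pi n)|\frac{2|\sin(\nu/2)|}{|\nu+2\pi n|}\le\pi|\hat m(\nu)|+C|m||\nu|.$$
Also $|\hat m|\le|m|$ and $1/f(\nu)\le\beta/(\pi|\nu|)+C$. Therefore
$$Q_f(b)\le\beta\int_0^\infty|\hat m(\nu)|^2\frac{d\nu}{\nu}+C|m|^2 .$$
By Frullani's formula the integral equals $[m,m]$. Apply Lemma 4.1(c). ∎

#### 4.1.4 Two inequalities for step functions

These are needed only for Theorem 2.2. For an interval $I\subset\mathbb Z$, put
$$\mathcal E_I(a)=\sum_{i,j\in I,\ i<j}\frac{(a_i-a_j)^2}{(i-j)^2},\qquad\mathcal E=\mathcal E_{\mathbb Z}.$$
The form $\mathcal E$ has Fourier symbol $\pi|\nu|-\nu^2/2$.

**Lemma 4.5.** (a) If $x\in\{0,1\}^I$ has at least $n$ zeros and $n$ ones, then $\mathcal E_I(x)\ge c\log(1+n)$.

(b) Let $M\ge2$. Let $a$ be real, zero outside $\{1,\dots,M\}$, and equal to a constant $a_J$ on each cell $J$ of a partition of $\{1,\dots,M\}$. Then
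$$\Big(\frac1M\sum_ia_i\Big)^2\le\frac{C}{\sqrt{\log M}}\Big(\mathcal E(a)+\sum_Ja_J^2\Big).$$

*Proof.* (a) For each $r\le n$, there are at least $r^2$ pairs at distance less than $2r$ on which $x$ differs. This is clear if some window of $2r$ consecutive sites has exactly $r$ ones. Otherwise, since shifting a window changes its count by at most one, the same symbol is in the minority in all windows. Each of its at least $r$ occurrences then belongs to more than $r$ such pairs. Multiplying by $r^{-3}$ and summing over $r\le n$ gives $\sum_{r\le n}1/r\le C\mathcal E_I(x)$.

(b) We may replace $a$ by $|a|$. Let $v_1>\dots>v_r>v_{r+1}=0$ be its values. Let $l_0$ be the first index with $\#\{a\ge v_{l_0}\}\ge\sqrt M$. The mean of $a$ is at most $v_{l_0}+v_1/\sqrt M$. The level sets are nested, so by (a),
$$\mathcal E(a)\ge\sum_{l\le r}(v_l-v_{l+1})^2\mathcal E(1_{\{a\ge v_l\}})\ge c\log M\sum_{l_0\le l\le r}(v_l-v_{l+1})^2 .$$
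By Cauchy–Schwarz,
$$v_{l_0}^2=\sum_{l_0\le l\le r}(v_l^2-v_{l+1}^2)\le C\Big(\frac{\mathcal E(a)}{\log M}\Big)^{1/2}\Big(\sum_lv_l^2\Big)^{1/2}.$$
Since $\sum_lv_l^2\le\sum_Ja_J^2$, the claim follows. ∎

### 4.2 Proofs for Section 2

Assumption 1 holds throughout.

#### 4.2.1 Upper bounds

For a purification $\Psi_\theta$ of $\rho_\theta$, (1.2) gives $F(\rho_\theta)\le4\|\partial_\theta\Psi_\theta\|^2$. Purifying the strategy and the noise shows that $F_N\le4d^2N^2$.

**Lemma 4.6.** If $-1<s<1$, then $F_N\le CN^{\min(1+s,1)}$.

*Proof.* For $s\le0$, apply Lemma 4.1(a),(c) to the indicator of $\{1,\dots,N\}$:
$$F_N\le C\int_{-\pi}^\pi\min(N^2,\nu^{-2})|\nu|^{-s}\,d\nu\le CN^{1+s}.$$

For $0<s<1$, we have $1/f\in L^p$ for some $p\in(1,2]$. By the Hausdorff–Young inequality, its Fourier coefficients $q(h)$ lie in $\ell^{m_0}$ for some integer $m_0$. By interpolation there is a polynomial $\sum_{m\ge m_0}c_mt^m$ that equals $t$ on $\{-d,\dots,d\}$. Hence
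$$\langle\mathbf 1,k\rangle=\sum_{m\ge m_0}c_m\sum_{j=1}^Nk_j^m\qquad(k\in\mathcal K).$$
By Lemma 4.1(c), each of the finitely many inner sums has squared norm at most $m!\sum_{j,l\le N}|q(j-l)|^m\le CN$. Lemma 4.1(a) concludes the proof. ∎

**Lemma 4.7.** Let $s=1$ and $\max(1/2,\pi/\kappa)<\beta<1$. For every $\varepsilon>0$,
$$F_N\le CN\sum_{L=1}^NL^{2-2/\beta+\varepsilon}.$$

*Proof.* Put
$$\lambda=\frac{1-\beta}{\beta}\in(0,1),\qquad\sigma=2(1-\beta)\in(0,1).$$
We may assume $\varepsilon<\sigma(1-\lambda)$. Choose $\vartheta>0$ with $(1-2\vartheta)\kappa>\pi/\beta$. Since $f\ge c|\nu|$, Lemma 4.2 applies with $f_1=(1-\vartheta)f$. Lemma 4.4 applies with this $\beta$ to the density $(1-2\vartheta)f$.

*Step 1: an exact decomposition.* The indices $u,v,u',v'$ range over $\{1,\dots,N+1\}$. For $u\ne v$, put
$$L=|u-v|,\qquad D_y=\delta_{u+iy}-\delta_{v+iy},\qquad M_y=D_y-D_L\qquad(1\le y\le L).$$
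Let $k^{uv}$ be the finitely supported sequence with jump $-1$ at $u$, jump $+1$ at $v$ and no other jumps. Define
$$T_{uv}=B_{uv}[t\mapsto-t],\qquad X_y(k)=\exp\big(\lambda E_{M_y}(k-k^{uv})\big).$$
Since $\sum_jk_j=-\sum_jjw_j$, Lemma 4.3 gives $\langle\mathbf 1,k\rangle=\sum_{u\ne v}T_{uv}(k)$.

We have $X_L=1$. Moreover $\partial_yE_{M_y}(k)=\sum_jw_j\psi_y(j)$, where
$$\psi_y(t)=\frac{y}{y^2+(t-u)^2}-\frac{y}{y^2+(t-v)^2}.$$
Multiply $T_{uv}$ by $1=X_1+\int_1^L\partial_yX_y\,dy$, and apply Lemma 4.3 to $\psi_y$ and the sequence $k-k^{uv}$. This yields
$$
\langle\mathbf 1,\cdot\rangle=\sum_{u\ne v}T_{uv}X_1+\lambda\sum_{u\ne v}\sum_{u'\ne v'}\int_1^LJ_y\,dy, \tag{4.1}
$$
where
$$J_y(k)=T_{uv}(k)\,X_y(k)\,B_{u'v'}[\psi_y](k-k^{uv}).$$

The function $T_{uv}X_1$ lives on $\{u,v\}$. If $w_u<0<w_v$, then $k-k^{uv}$ can only jump where $k$ does. Hence $J_y$ lives on $A=\{u,v,u',v'\}$.

*Step 2: factorizing the integrands.* Let $|z-u|=1/4$. For $j\ne u$, write $z-j=(u-j)\big(1+\frac{z-u}{u-j}\big)$. Since $\sum_{j>u}w_j=-k_u$,
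$$g_k(z)=(z-u)^{w_u}(-1)^{k_u}\exp\Big(\sum_jw_j\big(\log|u+i-j|+r_j^z\big)\Big).$$
Here $r_u^z=0$, and for $j\ne u$,
$$r_j^z=\log\Big(1+\frac{z-u}{u-j}\Big)-\frac12\log\Big(1+\frac1{(u-j)^{2}}\Big).$$
In particular $\|r^z\|_{\ell^2}\le C$. On the contours we therefore have
$$
\frac{g_k(z)}{g_k(\zeta)}=\frac{(z-u)^{w_u}}{(\zeta-v)^{w_v}}\,U(k)\,e^{E_{D_1}(k)},\qquad U(k)=(-1)^{k_u-k_v}e^{\sum_jw_jr_j}, \tag{4.2}
$$
with $r=r^z-r^\zeta$. The first factor is a bounded constant once $w_u$ and $w_v$ are fixed.

We next bound $U$. The functional $\sum_jw_jr_j$ equals $\langle b,k\rangle$ with $|\hat b|\le|\nu||\hat r|$, so $Q_f(b)\le C$. On $\mathcal K$, the sign is a fixed polynomial of degree at most $4d$ in $k_u-k_v$, and this linear functional has $Q_f\le C\log(2L)$. Lemma 4.1(b),(c) now gives
$$\|U\|_{\vartheta f/2}^2\le C(\log 2L)^{4d}\le CL^\varepsilon. \tag{4.3}$$

The same statements hold for the pair $(u',v')$, with $L'=|u'-v'|$, $D'=\delta_{u'+i}-\delta_{v'+i}$ and a factor $U'$. Evaluating at $k-k^{uv}$ multiplies $U'$ by the bounded constant $U'(-k^{uv})$. Finally, $1\le|p-u+i|/|p-u|\le2$ when $\operatorname{Im}p\ge1$, so every charge satisfies
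$$E_m(k^{uv})=[m,D_1]+O(|m|). \tag{4.4}$$

*Step 3: the norms of the terms.* We split $f_1=(1-2\vartheta)f+\vartheta f/2+\vartheta f/2$ and use Lemma 4.1(b). The first part is spent on the exponential of the total charge, and the other two on $U$ and $U'$. The contour integrals are bounded by the triangle inequality.

From $[D_y,D_{y'}]=\log\big(1+L^2/(y+y')^2\big)$ we get, up to bounded errors,
$$[D_1,D_1]=2\log L,\qquad[M_y,M_y]=[M_y,D_1]=2\log(L/y),\qquad[D',D']=2\log L'.$$

The integrand of $T_{uv}X_1$ contains the factor $(\zeta-z)^{-1}$ and has total charge $m=D_1+\lambda M_1$. By Lemma 4.4 and (4.2)–(4.4), and since $1+\lambda=1/\beta$,
$$
\|T_{uv}X_1\|_{\{u,v\}}^2\le CL^{-2+\varepsilon}e^{\beta[m,m]-2\lambda[M_1,D_1]}\le CL^{2-2/\beta+\varepsilon}. \tag{4.5}
$$

For $J_y$ the total charge is $m=D_1+\lambda M_y+D'$. Let $\Delta$ be the supremum of $|\psi_y(z')-\psi_y(\zeta')|$ over the contours around $u'$ and $v'$. In the same way,
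$$\|J_y\|_A^2\le C\,L^{-2+\varepsilon}L'^{-4+\varepsilon}\Delta^2\exp\big(\beta[m,m]-2[\lambda M_y+D',D_1]\big).$$
Using $\beta\lambda=1-\beta$, the exponent equals
$$2\beta\log L-\sigma\lambda\log(L/y)+2\beta\log L'-\sigma[D_1-M_y,D']+O(1).$$

To bound the last bracket, note that $[D_L,D']=O(1)$. With $\phi(t)=\log\big(|t+i(y+1)|/|t+2i|\big)\ge0$,
$$[D_1-D_y,D']=\phi(u-u')+\phi(v-v')-\phi(u-v')-\phi(v-u').$$
Put $W(t)=\big(1+y/(1+|t|)\big)^\sigma$, so that $e^{\sigma\phi}\le CW$. Since $\sigma(1+\lambda)=2/\beta-2$, we obtain
$$
\|J_y\|_A^2\le C\,L^{2-2/\beta+\varepsilon}\,y^{\sigma\lambda}\,R_{u'v'},\qquad R_{u'v'}=L'^{-2-\sigma+\varepsilon}\,W(u-v')\,W(v-u')\,\Delta^2. \tag{4.6}
$$

*Step 4: summing over the second pair.* We claim that
$$\sum_{u'\ne v'}R_{u'v'}\le Cy^{-2-\sigma+\varepsilon}. \tag{4.7}$$
Put $\omega(t)=(1+t^2/y^2)^{-1}$ and $\Omega(t)=\omega(t-u)+\omega(t-v)$. On $|\operatorname{Im}t|\le1/4$ we have $|\psi_y(t)|\le C\Omega(\operatorname{Re}t)/y$ and $|\psi_y'(t)|\le C\Omega(\operatorname{Re}t)/y^2$. Hence
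$$\Delta^2\le Cy^{-2}\min(1,L'/y)^2\big(\Omega(u')+\Omega(v')\big).$$
Because $\sigma<1$, we also have, uniformly in $t_1,t_2\in\mathbb Z$,
$$\sum_{t\in\mathbb Z}W(t-t_1)\,\omega(t-t_2)\le Cy. \tag{4.8}$$

If $L'\le y/2$, then $|u-v'|+|v-u'|\ge L-L'\ge y/2$, so one of the two factors $W$ is bounded. Fix the difference $u'-v'$ and sum over the position by (4.8). These pairs contribute at most
$$Cy^{-3}\sum_{L'\le y}L'^{-\sigma+\varepsilon}\le Cy^{-2-\sigma+\varepsilon}.$$

If $L'>y/2$, then $L'^{-2-\sigma+\varepsilon}\le Cy^{-2-\sigma+\varepsilon}\omega(u'-v')$. For the term with $\Omega(u')$, apply (4.8) first in $v'$ and then in $u'$. For the term with $\Omega(v')$, use the opposite order. The resulting factor $y^2$ cancels the factor $y^{-2}$ from $\Delta^2$. This proves (4.7).

*Step 5: conclusion.* By Minkowski's inequality, (4.6), (4.7) and $\varepsilon<\sigma(1-\lambda)$,
$$\sum_{u'\ne v'}\Big\|\int_1^LJ_y\,dy\Big\|_A^2\le CL^{2-2/\beta+\varepsilon}\Big(\int_1^\infty y^{-1-(\sigma(1-\lambda)-\varepsilon)/2}\,dy\Big)^2\le CL^{2-2/\beta+\varepsilon}.$$
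Each set of sites occurs a bounded number of times in (4.1). Lemma 4.1(a), Lemma 4.2 and (4.5) therefore give $F_N\le C\sum_{u\ne v}|u-v|^{2-2/\beta+\varepsilon}$. ∎

#### 4.2.2 Lower bounds

Both strategies use only two eigenvectors $|0\rangle,|1\rangle$ of $G$, with eigenvalues $0$ and $1$.

**Lemma 4.8.** For all $s>-1$, $F_N\ge cN^{\min(1+s,1)}$.

*Proof.* Before each use prepare $(|0\rangle+|1\rangle)/\sqrt2$, and after it measure $\sigma_y$. Let $X$ be the sum of the outcomes. Given the noise, they are independent signs with means $\sin\varphi_j$. At $\theta=0$ we have $\partial_\theta\mathbb EX=Ne^{-\operatorname{Var}(\xi_1)/2}$. The Gaussian Poincaré inequality gives
$$\mathbb EX^2\le N+\operatorname{Var}\sum_j\sin\xi_j\le N+N\|\Sigma_N\|.$$
Finally, $\|\Sigma_N\|\le N\int_{|\nu|\le1/N}f+\sup_{|\nu|>1/N}f\le CN^{\max(-s,0)}$. Insert these bounds in (1.2). ∎

**Lemma 4.9.** Let $\gamma\in(0,3/2)\setminus\{1\}$, and suppose that $\limsup_{\nu\to0}f(\nu)/|\nu|<\pi\gamma$. Then
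$$F_N\ge cN^{\min(2,\,4-2\gamma)}.$$

*Proof.* *Step 1: a convenient noise.* For a large constant $A$, we have $f\le f_*$, where
$$f_*(\nu)=16\pi\gamma\sin^4(\nu/2)\sum_{m\in\mathbb Z}|\nu+2\pi m|^{-3}+4A\sin^2(\nu/2).$$
Adding independent noise cannot increase $F_N$. Indeed, fixed extra phases can be absorbed into the strategy, and (1.2) is convex. We may therefore assume $f=f_*$.

Let $\Lambda(h)=\mathbb E\log|h+U-U'|$, with $U,U'$ independent and uniform on $[0,1]$. The function $a=\sum_jw_j1_{[j,j+1)}$ has integral zero, so
$$-\iint\log|t-t'|\,a(t)a(t')\,dt\,dt'=\frac12\int_{\mathbb R}\frac{|\hat a(\nu)|^2}{|\nu|}\,d\nu.$$
Comparing with the definition of $f_*$ gives
$$\operatorname{Var}\langle k,\xi\rangle=-\gamma\sum_{j,l}w_jw_l\Lambda(j-l)+A\sum_jw_j^2. \tag{4.9}$$

*Step 2: a Coulomb gas bound.* Let $S_u=\xi_1+\dots+\xi_u$. For $\mathbf u,\mathbf v\in\{0,\dots,N\}^n$, put
$$K(\mathbf u,\mathbf v)=\mathbb E\exp\Big(i\sum_{l=1}^n(S_{v_l}-S_{u_l})\Big)>0.$$
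For $n=1$, (4.9) gives $K(u,v)\ge c(1+|u-v|)^{-\gamma}$. We claim that for all $n$,
$$K(\mathbf u,\mathbf v)\le C^n\,n!\sum_{\varpi}\prod_{l=1}^n\big(1+|u_l-v_{\varpi(l)}|\big)^{-\gamma}, \tag{4.10}$$
where $\varpi$ runs over the permutations of $\{1,\dots,n\}$.

Add independent uniform variables on $[0,1]$ to all $u_l$ and $v_l$, obtaining $x_l$ and $y_l$. Cauchy's formula states that
$$\Gamma:=\frac{\prod_{l<l'}|x_l-x_{l'}||y_l-y_{l'}|}{\prod_{l,l'}|x_l-y_{l'}|}=\Big|\det\Big(\frac1{x_l-y_{l'}}\Big)\Big|.$$
Since $\Lambda(0)<0$, (4.9) gives $K\le\exp(\gamma\,\mathbb E\log\Gamma)$. By Jensen's inequality, $K\le(\mathbb E\Gamma^{3/4})^{4\gamma/3}$. Expanding the determinant and using subadditivity of $t^{3/4}$,
$$\mathbb E\Gamma^{3/4}\le C^n\sum_\varpi\prod_l\big(1+|u_l-v_{\varpi(l)}|\big)^{-3/4}.$$
For $p=4\gamma/3<2$ and $a_\varpi\ge0$, we have $(\sum_\varpi a_\varpi)^p\le n!\sum_\varpi a_\varpi^p$. This proves (4.10).

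*Step 3: the strategy.* With sums over $0\le u,v\le N$, put
$$Z=\sum_{u,v}(1+|u-v|)^{-\gamma},\qquad Y=\sum_{u,v}(u-v)^2(1+|u-v|)^{-\gamma}.$$
Let $\tau^2=\delta/Z$, where $\delta>0$ is a small constant. Start in $|0\rangle$. Apply the unitary $(1+i\tau\sigma_x)/\sqrt{1+\tau^2}$ before the first use and after every use. Let $P(\theta)$ be the probability of finding $|1\rangle$ at the end.

Expanding in the times at which the qubit flips gives
$$P(\theta)=(1+\tau^2)^{-N-1}\,\mathbb E\Big|\sum_{r\text{ odd}}(i\tau)^r\sum_{0\le t_1<\dots<t_r\le N}\exp\Big(i\sum_{l=1}^r(-1)^l(S_{t_l}+\theta t_l)\Big)\Big|^2 .$$
The prefactor lies in $[e^{-\delta},1]$, because $Z\ge N+1$.

Multiply out the square and take real parts. A term with $r=2a+1$ flips in the first factor and $r'=2n-r$ in the second has the form
$$\pm\tau^{2n}K(\mathbf u,\mathbf v)\cos(\theta D),\qquad D=\sum_{l=1}^n(v_l-u_l).$$
Here $\mathbf u$ is made of two sets of sizes $a+1$ and $n-a-1$, and $\mathbf v$ of two sets of sizes $a$ and $n-a$. These four sets determine the term. Since $\sum_a\binom n{a+1}\binom na\le4^n$, the terms of order $n$ have total derivative at most
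$$\tau^{2n}\frac{4^n}{(n!)^2}\sum_{\mathbf u,\mathbf v}K(\mathbf u,\mathbf v)\,|\theta|D^2\le|\theta|\,\tau^{2n}\,n^2C^nZ^{n-1}Y$$
in absolute value. We used (4.10) and $D^2\le n\sum_l(v_{\varpi(l)}-u_l)^2$. For small $\delta$, the sum of these bounds over $n\ge2$ is at most $C\delta|\theta|\tau^2Y$.

The terms with $n=1$ add up to $\tau^2\sum_{u,v}K(u,v)\cos(\theta(v-u))$. For $0<\theta\le1/N$, their derivative is at most $-c\,\theta\tau^2Y$. Fixing $\delta$ small enough gives
$$-P'(\theta)\ge c\,\theta\,Y/Z\qquad(0<\theta\le1/N). \tag{4.11}$$

Take $X=|1\rangle\langle1|$ and $\theta=1/N$ in (1.2). Then $F_N\ge c\,(Y/(NZ))^2$. Finally $Y\asymp N^{4-\gamma}$, while $Z\asymp N^{2-\gamma}$ for $\gamma<1$ and $Z\asymp N$ for $\gamma>1$. ∎

For $\gamma<1$, integrating (4.11) gives $P(0)-P(1/N)\ge c$. So a phase shift of $1/N$ is detected with constant advantage in a single run.

#### 4.2.3 Proof of Theorem 2.1

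Part 1 follows from Lemmas 4.6 and 4.8. Part 2 follows from Lemma 4.9 with a suitable $\gamma<1$, together with $F_N\le4d^2N^2$.

For part 4, apply Lemma 4.7 with $\beta<2/3$ and small $\varepsilon$. The sum over $L$ is then bounded. Lemma 4.8 gives the matching lower bound.

For the upper bound in part 3, let $\beta\downarrow\pi/\kappa$ and $\varepsilon\downarrow0$ in Lemma 4.7 if $\kappa>\pi$, and use $F_N\le4d^2N^2$ if $\kappa=\pi$. For the lower bound, let $\gamma\downarrow\kappa/\pi$ in Lemma 4.9 if $\kappa<3\pi/2$, and use Lemma 4.8 if $\kappa=3\pi/2$. ∎

#### 4.2.4 Proof of Theorem 2.2

We may assume that $N$ is large and that the input is pure. Write it as $\sum_x\sqrt{p_x}\,e_x$, where $x\in\{0,1\}^N$ lists the eigenvalues of $G$ on the probes and the $e_x$ are orthonormal. Extend $x$ by zero, and put $|x|=\sum_jx_j$.

*Step 1: reduction to an estimation problem.* This is the purification argument of [9, 11]. Let $\alpha_x$ be unit vectors with
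$$\langle\alpha_y,\alpha_x\rangle=\exp\big(-\tfrac12(x-y)^T\Sigma_N(x-y)\big).$$
Consider a measurement on their span with a bounded real outcome $T$, and dilate it to an observable $\hat T$. Then $\sum_x\sqrt{p_x}\,e_x\otimes e^{i\theta(|x|-\hat T)}\alpha_x$ purifies $\rho_\theta$. Therefore
$$F_N^\parallel\le4\max_x\mathbb E_x(T-|x|)^2, \tag{4.12}$$
where $\mathbb E_x$ refers to measuring $\alpha_x$. It remains to estimate $|x|$ from $\alpha_x$.

Let $M=\lfloor N^\eta\rfloor$, with $\eta>0$ chosen at the end. Cover $\{1,\dots,N\}$ by consecutive blocks $I_1,\dots,I_M$ of length $\ell=\lceil N/M\rceil$. Let $m=m(x)$ be the vector of block averages, extended by zero.

Since $f\ge c|\nu|$, there is $\delta>0$, independent of $N$ and $\eta$, such that for all real $k$ supported in $\{1,\dots,N\}$,
$$k^T\Sigma_Nk\ge\delta\sum_jw_j^2+\delta\sum_{i<M}\mathcal E_{I_i\cup I_{i+1}}(k)+\delta\,\mathcal E(k).$$
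We can thus take $\alpha_x$ to be a tensor product, with one factor for each term on the right and one for the remainder. The factor for a quadratic form $\|Ak\|^2$ is the square root of the density of $\mathcal N(2Ax,\mathrm{Id})$. We measure the factors separately, so the outcomes are independent given $x$.

*Step 2: finding constant stretches.* Project the factor of $I_i\cup I_{i+1}$ onto its value at $x=0$, and call $i$ *quiet* if this succeeds. This has probability $\exp(-\delta\mathcal E_{I_i\cup I_{i+1}}(x))$. Joining $i$ and $i+1$ for all quiet $i$ partitions the blocks into cells.

A *run* is a maximal interval on which $x$ is constant. A run meets at most three cells. Otherwise it would contain the two blocks at the junction of two cells, and that junction would be quiet.

By Lemma 4.5(a), the following holds outside an event of probability at most $MN^{-c_0}$, where $c_0>0$ does not depend on $\eta$. For every quiet $i$, the less frequent symbol occurs at most $\sqrt N$ times in $I_i\cup I_{i+1}$. Let $\bar m$ be obtained by averaging $m$ over each cell. Outside that event,
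$$\|m-\bar m\|_2\le M^{3/2}\sqrt N/\ell\le M^{5/2}N^{-1/2}. \tag{4.13}$$

*Step 3: estimating cell averages.* The factor of the $j$-th jump of $x$ is one of three fixed, linearly independent vectors. Unambiguous discrimination [4] reveals this jump with a fixed probability $p\in(0,1)$, and otherwise returns nothing.

Let $V_j$ be $(2-p)/p$ times the last revealed nonzero jump at or before $j$. Put $V_j=-1$ if there is none. Then $V_j$ is constant on runs. At the start of a run with sign $\epsilon=2x_j-1$, it is reset to $\epsilon(2-p)/p$ with probability $p$ and is otherwise unchanged. The signs of consecutive runs alternate, so by induction
$$\mathbb E_xV_j=(2-p)\epsilon-(1-p)\epsilon=2x_j-1.$$

The covariance between runs that are $h$ runs apart is at most $C(1-p)^h$. Hence, for real weights $a_j$,
$$\operatorname{Var}_x\sum_ja_jV_j\le C\sum_{\text{runs }R}\Big(\sum_{j\in R}a_j\Big)^2 .$$
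Estimate $\bar m_J$ by averaging $(1+V_j)/2$ over the sites of the cell $J$. Each run meets at most three cells. So, given the cells, every combination $\sum_Jb_J\bar m_J$ has an unbiased estimator with variance at most $C\sum_Jb_J^2$.

*Step 4: combining the estimates.* Equip the vectors that are constant on cells with the inner product $\mathcal E(a,a')+\sum_Ja_Ja'_J$. By Lemma 4.5(b) and the Riesz representation theorem, there is such a vector $b$, depending only on the cells, with
$$\frac{|x|}{M\ell}=\frac1M\sum_i\bar m_i=\mathcal E(b,\bar m)+\sum_Jb_J\bar m_J,\qquad\mathcal E(b)+\sum_Jb_J^2\le\frac{C}{\sqrt{\log M}}.$$

Jensen's inequality gives $\mathcal E(m(k))\le4\mathcal E(k)$ for all real $k$. Thus $\mathcal E(b,m(k))^2\le4\mathcal E(b)\mathcal E(k)$. A position measurement of the factor of $\delta\mathcal E$ therefore gives an unbiased linear estimator of $\mathcal E(b,m)$ with variance at most $C\mathcal E(b)$. Moreover, $|\mathcal E(b,m-\bar m)|\le C\|m-\bar m\|_2$.

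Add this estimator to the one from Step 3, truncate the sum to $[0,1]$, and multiply by $M\ell\le2N$. By (4.13), the resulting $T$ satisfies, uniformly in $x$,
$$\mathbb E_x(T-|x|)^2\le CN^2\Big(\frac1{\sqrt{\log M}}+\frac{M^5}{N}+MN^{-c_0}\Big).$$
Choose $\eta<\min(c_0,1/5)$ and apply (4.12). The last assertion of the theorem then follows from part 2 of Theorem 2.1. ∎
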